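# Quiver Grassmannians detect representation type: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorscheid and Weist characterized the representation type of an acyclic quiver, not of (extended) Dynkin type $E$, by the geometry of its quiver Grassmannians. We give a short proof from textbook results. The main task is to pave the quiver Grassmannians of preprojective modules over Euclidean quivers. We treat modules of rank one by the same induction as regular modules, and reduce higher rank to rank one by a single extremal choice. The method also covers type $E$.

## 1. Introduction

Let $Q$ be a finite acyclic quiver. A *module* is a finite-dimensional complex representation of $Q$. The quiver Grassmannian $\mathrm{Gr}_e(M)$ is the projective variety of submodules of $M$ with dimension vector $e$. All varieties carry their reduced structure.

A variety is *paved* if it has a finite filtration by closed subsets whose successive differences are affine spaces. This is the strong form of a cell decomposition into affine spaces. The empty variety is paved.

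**Theorem.** *Let $Q$ be a finite acyclic quiver.*

1. *$Q$ is representation-finite if and only if all quiver Grassmannians of indecomposable modules are smooth and paved.*
2. *$Q$ is tame (and representation-infinite) if and only if all quiver Grassmannians of indecomposable modules are paved and at least one of them is singular.*
3. *$Q$ is wild if and only if every integer is the Euler characteristic of a quiver Grassmannian for $Q$.*

Sections 2–6 prove this with types $E$ and $\tilde E$ excluded, which is the main theorem of [LW]. Section 7 is needed only to remove that restriction.

### Previous proofs

The difficult part is the paving for Euclidean quivers. The proof in [LW] relies on coefficient quivers and on the theory of Schubert systems, developed in the memoir [LW1] and its sequel [LW2].

The simplest earlier proof we know is due to Cerulli Irelli, Esposito, Franzen and Reineke [CEFR]. It includes types $E$ and $\tilde E$, so the theorem as stated above is known. It uses a reduction theorem for one-dimensional extension groups, which generalizes an idea of Caldero and Chapoton [CC]. To apply that theorem to preprojective modules, they analyse irreducible and sectional morphisms and quasi-simple preprojective modules in the Auslander–Reiten quiver, using lemmas of Happel–Ringel and Unger.

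Smoothness in (1) is due to Caldero and Reineke [CR]. Extending work of Reineke [Re] and Hille [H], Ringel [R1] realized every projective variety as a quiver Grassmannian for any given wild quiver.

### What is new

We replace the analysis of preprojective modules by two short arguments. Here *rank* means minus the defect.

* **Rank one (Proposition 4).** Up to scalars, a preprojective module of rank one has exactly one nonzero map to the simple objects of a given tube. An indecomposable in the tube has the same property. Taking kernels repeatedly paves both kinds of module in one induction, compatibly with the whole chain of kernels.
* **Higher rank (Proposition 5).** Given $M$, take the last module $X$ in a rank one $\tau$-orbit that maps nontrivially to $M$. This choice forces the required Ext groups to vanish and the required quotients to be indecomposable. A reduction to rank one was made for type $\tilde D$ in [LW2], using explicit chains of irreducible maps.

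As a result, Sections 2–6 use no irreducible morphisms, no description of the preprojective component as a quiver, no reflection functors and no coefficient quivers.

We claim no novelty for the remaining ingredients, but we prove them all. Lemmas 1 and 2 are the reduction theorem of [CEFR], adapted to flags, and regular modules are filtered as there. Section 5 condenses constructions of [LW], [H] and [R1].

## 2. Standard facts

We use the following textbook results; see [CB], [ASS] and [DR]. Write $\mathrm{Ext}=\mathrm{Ext}^1$, let $\hom$ and $\mathrm{ext}$ denote dimensions, and let $D$ be linear duality. Let $P_i$ and $I_i$ be the indecomposable projective and injective modules at a vertex $i$.

**General quivers.** The spaces $\mathrm{Hom}(V,W)$ and $\mathrm{Ext}(V,W)$ are the kernel and cokernel of
$$\partial:\bigoplus_i \mathrm{Hom}_{\mathbb C}(V_i,W_i)\to\bigoplus_{a:i\to j}\mathrm{Hom}_{\mathbb C}(V_i,W_j),\qquad (\partial\varphi)_a=W_a\varphi_i-\varphi_jV_a .$$
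Thus $\langle V,W\rangle=\hom(V,W)-\mathrm{ext}(V,W)$ is a bilinear form on dimension vectors. Put $q(x)=\langle x,x\rangle$. The Auslander–Reiten translate $\tau$ is a left exact functor, and
$$\mathrm{Hom}(W,\tau V)\cong D\mathrm{Ext}(V,W)\cong\mathrm{Hom}(\tau^{-1}W,V).\tag{AR}$$

A module $M$ is *exceptional* if $\mathrm{End}(M)=\mathbb C$ and $\mathrm{Ext}(M,M)=0$. Its orbit in the representation space is then open and dense, so every arrow acts with maximal rank.

Taking annihilators gives $\mathrm{Gr}_e(M)\cong\mathrm{Gr}_{\underline{\dim}M-e}(DM)$, where $DM$ is a module over the opposite quiver.

A connected quiver is representation-finite if it is Dynkin, tame if it is Euclidean, and wild otherwise. In the last case it has a Euclidean subquiver, not necessarily full.

**Dynkin quivers.** The indecomposables are exceptional, have the form $\tau^{-k}P_i$, and correspond to the positive roots.

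**Euclidean quivers.** The form $q$ is positive semidefinite with radical $\mathbb Z\delta$. All $\delta_i$ are positive, and deleting a vertex with $\delta_i=1$ leaves the corresponding Dynkin quiver. The largest $\delta_i$ is $1$ in type $\tilde A$, is $2$ in type $\tilde D$, and is at most $6$ in type $\tilde E$.

Put $\mathrm{rk}\,M=\langle M,\delta\rangle$. An indecomposable is preprojective, regular or preinjective according as its rank is positive, zero or negative. There are no nonzero maps from a later class in this list to an earlier one, and $D$ exchanges the first and last classes. The indecomposable preprojectives are the modules $\tau^{-k}P_i$ with $k\ge0$. They are exceptional, have distinct dimension vectors, and satisfy $\mathrm{rk}\,\tau^{-k}P_i=\delta_i$.

The regular modules form an exact abelian subcategory, which is a direct sum of *tubes*. Every indecomposable of a tube is uniserial in that tube. The simple objects of a tube, called *quasi-simple*, form a single $\tau$-orbit, and their dimension vectors sum to $\delta$. Their number $p$ is the *period*, and $\tau^pR\cong R$ for all $R$ in the tube.

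We record one consequence.

> **(R)** Let $L$ be indecomposable of rank one, and let $f:L\to Y$ be nonzero, with $Y$ preprojective or regular. Then either $f$ is injective, or $\ker f$ is indecomposable of rank one and $\mathrm{im}\,f$ is regular.

Indeed, the indecomposable summands of $\ker f$ have positive rank, those of $\mathrm{im}\,f$ have nonnegative rank, and all these ranks sum to $1$. In particular, $f$ is injective if $Y$ is preprojective, and it is injective or surjective if $Y$ is quasi-simple.

## 3. Extensions and small modules

For a module $Y$ and a submodule $N$, put
$$\mathrm{Gr}(Y)=\coprod_e\mathrm{Gr}_e(Y),\qquad \mathrm{Gr}(Y;N)=\{U\in \mathrm{Gr}(Y): N\not\subseteq U\}.$$
We call $Y$ *paved* if $\mathrm{Gr}(Y)$ is paved.

A flag of submodules $0=Y^0\subset\dots\subset Y^n=Y$ divides $\mathrm{Gr}(Y)$ into *strata*, obtained by fixing all the vectors $\underline{\dim}(U\cap Y^i)$. We call the flag *paved* if every stratum is paved. By semicontinuity, listing the strata by decreasing $\sum_i\dim(U\cap Y^i)$ gives a filtration by closed subsets. So for a paved flag every union of strata is paved. This includes $\mathrm{Gr}(Y)$ and each $\mathrm{Gr}(Y;Y^i)$.

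**Lemma 1.** *Let $0\to X\to Y\xrightarrow{\pi}S\to0$ be an exact sequence whose class spans $\mathrm{Ext}(S,X)$. Fix dimension vectors $f,g$. On the locus where $\underline{\dim}(U\cap X)=f$ and $\underline{\dim}\,\pi U=g$, consider the morphism*
$$\Psi:U\mapsto(U\cap X,\pi U)\in\mathrm{Gr}_f(X)\times\mathrm{Gr}_g(S).$$
*Its image consists of the pairs $(A,V)$ with $\mathrm{Ext}(V,X/A)=0$. The preimage of any paved subvariety of the image is paved.*

*Proof.* Choose vector space splittings $Y_i=X_i\oplus S_i$, and write $Y_a(x,s)=(X_ax+\xi_as,\,S_as)$. The subspaces $U_i$ with $U_i\cap X_i=A_i$ and $\pi U_i=V_i$ are parametrized, as graphs modulo $A_i$, by the linear maps $\varphi_i:V_i\to X_i/A_i$. These maps form a vector bundle as $(A,V)$ varies. The $U_i$ form a submodule exactly when
$$\partial\varphi=-\bar\xi,$$
where $\bar\xi_a:V_i\to X_j/A_j$ is induced by $\xi_a$.

The natural map $\mathrm{Ext}(S,X)\to\mathrm{Ext}(V,X/A)$ is onto, so $\bar\xi$ spans $\mathrm{coker}\,\partial=\mathrm{Ext}(V,X/A)$. Hence the equation is solvable exactly when this group vanishes.

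Over an affine space $C$ contained in the image, $\partial$ is therefore a surjection of vector bundles. It splits because $C$ is affine, and its kernel is a trivial bundle by the Quillen–Suslin theorem. So $\Psi^{-1}(C)$ is an affine space. ∎

**Lemma 2.** *Let $0\to X\to Y\to S\to0$ be nonsplit, with $\mathrm{ext}(S,X)=1$. By* (AR) *there are nonzero maps $X\to\tau S$ and $\tau^{-1}X\to S$, unique up to scalars. Put*
$$K=\ker(X\to\tau S),\qquad N=\mathrm{im}(\tau^{-1}X\to S).$$
*Suppose that $K$ belongs to a paved flag of $X$, and that $\mathrm{Gr}(S)$ and $\mathrm{Gr}(S;N)$ are paved. Then appending $Y$ gives a paved flag of $Y$.*

*Proof.* Let $A\subseteq X$ and $V\subseteq S$. The space $D\mathrm{Ext}(V,X/A)\cong\mathrm{Hom}(X/A,\tau V)$ consists of the maps $X\to\tau S$ that vanish on $A$ and land in $\tau V$. It is nonzero exactly when $A\subseteq K$ and $\mathrm{Hom}(X,\tau V)\ne0$. By (AR), the second condition says that $N\subseteq V$.

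Let $\Sigma$ be a stratum of the given flag of $X$. Either every $A\in\Sigma$ lies in $K$, or none does. By Lemma 1, the new strata over $\Sigma$ are the preimages of
$$\Sigma\times\big(\mathrm{Gr}_g(S)\cap\mathrm{Gr}(S;N)\big)\qquad\text{or}\qquad\Sigma\times\mathrm{Gr}_g(S),$$
respectively. These products are paved and lie in the image of $\Psi$, so their preimages are paved. ∎

Call a module $Y$ *small* if all $\dim Y_i\le2$, and the arrows between two-dimensional spaces are invertible and form no unoriented cycle. Submodules of small modules are small.

**Lemma 3.** *If $Y$ is small, then $\mathrm{Gr}(Y)$ and $\mathrm{Gr}(Y;N)$ are paved for every submodule $N$. The indecomposables in types $A,D$ and the quasi-simples in types $\tilde A,\tilde D$ are small.*

*Proof.* Fix $e$. The subspace $U_i$ can vary only when $(e_i,\dim Y_i)=(1,2)$. The arrows between such vertices are isomorphisms and form a forest. Each tree of this forest therefore contributes one coordinate in $\mathbb P^1$.

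Each remaining arrow, and each condition $N_i\subseteq U_i$, involves at most one coordinate. It allows no value, one value, or all values. So $\mathrm{Gr}_e(Y)$ is empty or a power of $\mathbb P^1$, and the locus $N\subseteq U$ is empty or obtained by fixing some coordinates. Decompose each factor as $\mathrm{pt}\sqcup\mathbb A^1$, taking the fixed value as the point when there is one. The complement of the locus $N\subseteq U$ is then a union of cells.

In types $A$ and $D$, the indecomposables are exceptional with all dimensions at most $2$, so they are small.

A quasi-simple $T$ satisfies $\underline{\dim}\,T\le\delta$, which settles type $\tilde A$. In type $\tilde D$, let $a:i\to j$ be an arrow with $\dim T_i=\dim T_j=2$, and let $C$ be the cokernel of the inclusion $P_j\to P_i$ given by $a$. It has simple top and rank $\delta_i-\delta_j=0$, so it is regular. A nonzero vector in $\ker T_a$ would give a nonzero, hence surjective, map $C\to T$. This is impossible because $\dim C_i=1$. ∎

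## 4. Pavings for Euclidean quivers

**Proposition 4.** *Let $\mathcal T$ be a tube of a Euclidean quiver.*

*(a) If the quasi-simples of $\mathcal T$ are paved, then every indecomposable $L\in\mathcal T$ is paved.*

*(b) If the quasi-simples of $\mathcal T$ are small, then every indecomposable $L$ of rank one is paved. Moreover, $\mathrm{Gr}(L;H)$ is paved for every submodule $H$ with $L/H\in\mathcal T$.*

*Proof.* In both cases
$$\sum_{T\in\mathcal T\text{ quasi-simple}}\hom(L,T)=1.\tag{1}$$
In (a) this holds because $L$ is uniserial. In (b), (AR) gives $\mathrm{Ext}(L,T)=0$, so the sum is $\langle L,\delta\rangle=1$.

Let $L'$ be the kernel of the essentially unique nonzero map $L\to T$ counted by (1). By uniseriality in (a), and by (R) in (b), either $L'=0$, or $L/L'\cong T$ and $L'$ is an indecomposable of the same kind as $L$. We show by induction on $\dim L$ that the flag
$$L\supset L'\supset L''\supset\dots\supset0$$
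is paved.

If $L'=0$, then $L\cong T$ in (a), and $L\subset T$ is small in (b). So $L$ is paved.

Otherwise $0\to L'\to L\to T\to0$ is nonsplit. By (1) for $L'$, we have $\mathrm{ext}(T,L')=\hom(L',\tau T)=1$, and the submodule $K$ of Lemma 2 is $L''$. In (a), the submodule $N$ is nonzero and regular. Thus $N=T$, and $\mathrm{Gr}(T;N)$ is $\mathrm{Gr}(T)$ minus an isolated point. In (b), both $\mathrm{Gr}(T)$ and $\mathrm{Gr}(T;N)$ are paved by Lemma 3. In either case Lemma 2 completes the induction.

Finally, suppose $L/H\in\mathcal T$. If $H\ne L$, then $L/H$ maps onto a quasi-simple of $\mathcal T$, so $H\subseteq L'$ and $L'/H\in\mathcal T$. Repeating this shows that $H$ belongs to the flag. ∎

**Proposition 5.** *In type $\tilde D$, every indecomposable $M$ of rank two is paved.*

*Proof.* Choose a vertex $o$ with $\delta_o=1$. If $M_o=0$, then $M$ is a module over a quiver of type $D$, and Lemma 3 applies.

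Otherwise the space $\mathrm{Hom}(\tau^{-k}P_o,M)\cong(\tau^kM)_o$ is nonzero for $k=0$ and zero for large $k$. Take the largest $k$ for which it is nonzero, and put $X=\tau^{-k}P_o$. Then $X$ has rank one, so it embeds in $M$ by (R). Maximality and (AR) give
$$\mathrm{Ext}(M,\tau^{-j}X)=0\qquad\text{for all }j\ge0.\tag{2}$$
For any submodule $Z\subseteq M$ we also have
$$\mathrm{Ext}(M,Z)=0\ \Longrightarrow\ M/Z\text{ is zero or indecomposable}.\tag{3}$$
Indeed, $\mathrm{End}(M/Z)$ embeds in $\mathrm{Hom}(M,M/Z)$, which is then a quotient of $\mathrm{End}(M)=\mathbb C$.

Hence $L=M/X$ is indecomposable of rank one. The sequence $0\to X\to M\to L\to0$ is nonsplit, and $\mathrm{End}(X)\to\mathrm{Ext}(L,X)$ is onto by (2). So $\mathrm{ext}(L,X)=1$. By (R), the submodules in Lemma 2 are $K=0$ and $N\cong\tau^{-1}X$.

The preimage $Z\subseteq M$ of $N$ is an extension of $\tau^{-1}X$ by $X$. By (2) and (3), $L/N=M/Z$ is zero or indecomposable. It has rank zero, so it lies in a single tube. By Lemma 3 and Proposition 4(b), the varieties $\mathrm{Gr}(X)$, $\mathrm{Gr}(L)$ and $\mathrm{Gr}(L;N)$ are paved. Now apply Lemma 2 to the flag $0\subset X$. ∎

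**Corollary 6.** *In types $A$, $D$, $\tilde A$ and $\tilde D$, every indecomposable is paved.*

*Proof.* Lemma 3 covers types $A$ and $D$. Together with Propositions 4 and 5, it covers the regular and preprojective indecomposables in types $\tilde A$ and $\tilde D$. The preinjective ones follow by duality. ∎

## 5. Singularities and Euler characteristics

One construction supplies all the examples we need. Let $\omega$ be a source of $Q$, let $X$ be an exceptional module over $Q\setminus\{\omega\}$, and put
$$W=\bigoplus_{a:\omega\to j}X_j.$$
Given a vector space $B$ and a subspace $A\subseteq B\otimes W$, define a module $M$ as follows. Away from $\omega$ it is $B\otimes X$, and $M_\omega=A$. The arrows leaving $\omega$ are the components of the inclusion $A\subseteq B\otimes W$.

Let $\varepsilon_\omega$ be the unit vector at $\omega$. For $e=\varepsilon_\omega+b\,\underline{\dim}X$, we claim that
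$$\mathrm{Gr}_e(M)\cong\{(\ell,B')\in\mathbb P(A)\times\mathrm{Gr}_b(B):\ \ell\subseteq B'\otimes W\}.\tag{4}$$
To see this, let $U\subseteq B\otimes X$ be a submodule of dimension vector $b\,\underline{\dim}X$. The subspace $B'=\mathrm{Hom}(X,U)$ of $\mathrm{Hom}(X,B\otimes X)=B$ has dimension at least $\langle X,U\rangle=b$, and $B'\otimes X\subseteq U$. Hence $U=B'\otimes X$. Since $B'\mapsto B'\otimes X$ is a closed embedding, (4) follows.

**Proposition 7.** *Every Euclidean quiver has an indecomposable module with a singular quiver Grassmannian.*

*Proof.* There is a source or sink $\omega$ with $\delta_\omega=1$: take any source in type $\tilde A$, and a suitable leaf otherwise. By duality we may assume that it is a source. Let $X$ be the indecomposable of the Dynkin quiver $Q\setminus\{\omega\}$ with root $\delta-\varepsilon_\omega$. Since $\delta$ lies in the radical of $q$, we have $\dim W=2\delta_\omega=2$.

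Choose a basis $w_1,w_2$ of $W$, and put
$$B=\mathbb C^3,\qquad J(v_1,v_2,v_3)=(v_2,v_3,0),\qquad A=\{v\otimes w_1+Jv\otimes w_2:v\in B\}.$$
The endomorphisms of $M$ are the endomorphisms of $B$ commuting with $J$. They form the local ring $\mathbb C[J]$, so $M$ is indecomposable.

For $b=2$, the variety (4) consists of a line $\mathbb Cv$ and a plane $B'$ containing $v$ and $Jv$. On the chart $v=(1,x,y)$, $B'=\ker(s,t,1)$, its equations are
$$s+tx+y=0,\qquad sx+ty=0.$$
Eliminate $s$, and put $u=t-x$ and $z=y-x^2$. The result is the reduced surface $uz=x^3$, which is singular at the origin. ∎

**Proposition 8.** *For a wild quiver, every integer is the Euler characteristic of a quiver Grassmannian.*

*Proof.* We may pass to the opposite quiver, or to a subquiver by extending modules by zero. So assume that $Q$ is connected. We first arrange that $\dim W\ge3$. Choose a Euclidean subquiver $Q'$ with as few vertices as possible.

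Suppose $Q'$ misses a vertex. Then we may assume that $Q$ consists of $Q'$ and one arrow $\omega\to j$ from a new vertex. The form $q$ of $Q'$ is positive definite modulo $\delta$. So the infinitely many dimension vectors of indecomposable preprojectives lie in finitely many classes modulo $\delta$, and their $j$-th coordinates are unbounded. Choose such a module $X$ with $\dim X_j\ge3$.

Suppose instead that $Q'$ contains every vertex. Then $Q$ has an arrow outside $Q'$. This arrow and a shortest unoriented path in $Q'$ between its ends form a subquiver of type $\tilde A$. By minimality, that shortest path visits every vertex, which forces $Q'$ to be the Kronecker quiver. So $Q$ has at least three parallel arrows, and we take $X$ simple.

Now let $Z\subseteq\mathbb P(W)$ be a closed subset, cut out by forms of a common degree $d\ge2$. Put
$$B=W^{\otimes(d-1)},\qquad A=\mathrm{span}\{w^{\otimes d}:[w]\in Z\},\qquad b=1.$$
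A nonzero tensor $v\otimes w\in A$ is symmetric, hence a multiple of $w^{\otimes d}$. The forms defining $Z$, viewed as linear forms on symmetric tensors, vanish on $A$. So $[w]\in Z$. Thus $[w]\mapsto([w^{\otimes d}],[w^{\otimes(d-1)}])$ identifies $Z$ with the variety (4).

A smooth plane curve of degree $m$ has Euler characteristic $3m-m^2$, which is unbounded below. Adding isolated points to such curves gives every integer. ∎

## 6. Proof of the theorem

We first check that each representation type has the stated property. An indecomposable is supported on one connected component, so here we may assume that $Q$ is connected. The pavings come from Corollary 6, or from Section 7 in types $E$ and $\tilde E$. Proposition 7 gives the singularity in (2), and Proposition 8 gives the integers in (3).

For smoothness in (1), let $M$ be indecomposable over a Dynkin quiver. Consider the pairs consisting of a representation on the spaces $M_i$ and a subrepresentation of dimension vector $e$. They form a vector bundle over $\prod_i\mathrm{Gr}_{e_i}(M_i)$, hence a smooth variety. By generic smoothness, its general fibre over the representation space is smooth. The orbit of $M$ is dense, so $\mathrm{Gr}_e(M)$ is smooth.

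For the converses, it suffices to show that the three properties exclude each other. This is clear for (1) and (2). Under either of them, all quiver Grassmannians of indecomposables have $\chi\ge0$, since $\chi$ counts cells. Let $\mathbb C^*$ scale the second summand of $M\oplus M'$. Passing to fixed points preserves $\chi$, so
$$\chi(\mathrm{Gr}_e(M\oplus M'))=\sum_{f+g=e}\chi(\mathrm{Gr}_f(M))\,\chi(\mathrm{Gr}_g(M')).$$
Hence $\chi\ge0$ for all modules, which excludes the property in (3). ∎

## 7. Types $E$ and $\tilde E$

We now extend Corollary 6 to the remaining types. We will use the fact that, over a Dynkin or Euclidean quiver,
$$\mathrm{Ext}(\tau^{-k}P_i,\tau^{-l}P_j)=0\qquad\text{for }k\le l.\tag{5}$$
Indeed, by (AR) its dual is $\mathrm{Hom}(P_j,\tau^{l+1}\tau^{-k}P_i)=0$.

### 7.1. Dynkin modules and regular modules

If $\dim Y_i\le1$, each nonempty $\mathrm{Gr}_e(Y)$ is a quiver Grassmannian of a module vanishing at $i$. For $e_i=0$, use the largest submodule of $Y$ vanishing at $i$. For $e_i=1$, use the quotient by the submodule generated by $Y_i$.

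We show by induction on dimension that every module $Y$ over a Dynkin quiver is paved. If $Y$ is decomposable, (5) lets us write $Y=X\oplus S$ with $X,S\ne0$ and $\mathrm{Ext}(S,X)=0$. Then Lemma 1 applies. If some $\dim Y_i=1$, the preceding paragraph applies.

The only positive root with no coordinate equal to $1$ is the highest root of $E_8$ (see the root tables, or [R2, §4]). Let $Y=\tau^{-k}P_j$ have this dimension vector, and let $c$ be the branch vertex. Then
$$6=\hom(Y,I_c)=\dim(\tau^kI_c)_j.$$
A root can have coordinate $6$ only at $c$, so $j=c$. The module $Y$ is neither projective nor injective, and $c$ is adjacent to a leaf. Hence $Y$ is the middle term of an almost split sequence $0\to X\to Y\to\tau^{-1}X\to0$, with $X$ in the $\tau$-orbit of that leaf. Here $\mathrm{ext}(\tau^{-1}X,X)=1$, and Lemma 2 applies with $K=0$ and $N=\tau^{-1}X$. This completes the induction.

Now let $Q$ have type $\tilde E$, and fix a vertex $o$ with $\delta_o=1$. Every quasi-simple $T$ has $\dim T_o\le1$, so it is paved by the Dynkin case. By Proposition 4(a), all regular indecomposables are paved.

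### 7.2. Rank one

In type $\tilde E$ there is a tube of period $3$ [DR]. We claim that *the quasi-simples in any tube of period $p\ge3$ are small*. Proposition 4(b) then paves all indecomposables of rank one.

Let $T$ be such a quasi-simple. Fix a vertex $i$, and put $h_m=\dim(\tau^mT)_i$. For $0\le k<l<p$, put $\rho=\sum_{m=k}^{l-1}\underline{\dim}\,\tau^mT$. By (AR),
$$q(\rho)=(l-k)-(l-k-1)=1,\qquad \langle P_i,\rho\rangle+\langle\rho,P_i\rangle=h_k-h_l.$$
The vectors $\underline{\dim}P_i\pm\rho$ have nonzero rank, so they are not multiples of $\delta$. Therefore
$$1\le q(\underline{\dim}P_i\pm\rho)=2\pm(h_k-h_l).$$
So the $p\ge3$ numbers $h_0,\dots,h_{p-1}$ differ pairwise by at most $1$. Their sum is $\delta_i\le6$, so each is at most $2$. Since $T$ is exceptional and $Q$ is a tree, $T$ is small.

### 7.3. Higher rank

Let $M$ be indecomposable of rank $r\ge2$. By 7.1 we may assume that $M_o\ne0$. Choose $X$ as in Proposition 5, so that (2) and (3) hold, and put $X^j=\tau^{-j}X$. Starting with $M^0=M$, we construct exact sequences
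$$0\to X^j\to M^j\to M^{j+1}\to0\qquad(0\le j<r).\tag{6}$$

At step $j$, the kernel of $M\to M^j$ is filtered by $X^0,\dots,X^{j-1}$. By (2) and (3), $M^j$ is indecomposable of rank $r-j>0$. There is a nonzero map $X^j\to M^j$: for $j=0$ by the choice of $X$, and for $j>0$ by (AR), since the previous sequence is nonsplit. This map is injective by (R), and $M^{j+1}$ is its cokernel. By (2) and (3) again, the last quotient $R=M^r$ is zero or indecomposable regular.

For $j\le r-2$, all three terms of (6) are exceptional. Exceptionality of $M^j$ gives $\mathrm{Ext}(X^j,M^{j+1})=0$ and $\mathrm{Hom}(M^{j+1},X^j)=0$. Expanding $q(\underline{\dim}M^j)=1$, and applying $\mathrm{Hom}(X^j,-)$ to (6), we obtain
$$\mathrm{ext}(M^{j+1},X^j)=1+\hom(X^j,M^{j+1})=\hom(X^j,M^j).$$
For $j=0$ the left side is $1$, as in Proposition 5. For $j>0$ the right side equals $\mathrm{ext}(M^j,X^{j-1})$. By induction,
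$$\mathrm{ext}(M^{j+1},X^j)=1,\qquad \mathrm{Hom}(X^j,M^{j+1})=0\qquad(0\le j\le r-2).\tag{7}$$

Suppose $R\ne0$. The last sequence in (6) is then nonsplit, so
$$\mathrm{Hom}(X^{r-2},\tau^2R)\cong D\mathrm{Ext}(R,X^{r-1})\ne0.$$
On the other hand, applying $\mathrm{Hom}(X^{r-2},-)$ to that sequence and using (5) and (7) gives $\mathrm{Hom}(X^{r-2},R)=0$. Thus $\tau^2R\not\cong R$, and the tube of $R$ has period at least $3$.

Whether or not $R=0$, Section 7.2 and Proposition 4(b) now show that $\mathrm{Gr}(M^{r-1})$, $\mathrm{Gr}(M^{r-1};X^{r-1})$ and all $\mathrm{Gr}(X^j)$ are paved. Apply Lemma 2 to (6) for $j=r-2,\dots,0$ in turn. By (7) and (R), we have $K=0$ and $N=X^{j+1}$. Each step shows that the flag $0\subset X^j\subset M^j$ is paved, which supplies the hypotheses for the next step. Hence $M=M^0$ is paved.

The preinjective indecomposables follow by duality. This proves the theorem for all finite acyclic quivers. ∎

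## References

[ASS] I. Assem, D. Simson, A. Skowroński, *Elements of the Representation Theory of Associative Algebras*, Vol. 1, Cambridge University Press, 2006.

[CB] W. Crawley-Boevey, *Lectures on representations of quivers*, Oxford, 1992.

[CC] P. Caldero, F. Chapoton, *Cluster algebras as Hall algebras of quiver representations*, Comment. Math. Helv. 81 (2006).

[CEFR] G. Cerulli Irelli, F. Esposito, H. Franzen, M. Reineke, *Cell decompositions and algebraicity of cohomology for quiver Grassmannians*, Adv. Math. 379 (2021); arXiv:1804.07736.

[CR] P. Caldero, M. Reineke, *On the quiver Grassmannian in the acyclic case*, J. Pure Appl. Algebra 212 (2008), 2369–2380.

[DR] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

[H] L. Hille, *Moduli of representations, quiver Grassmannians and Hilbert schemes*, arXiv:1505.06008.

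[LW] O. Lorscheid, T. Weist, *Representation type via Euler characteristics and singularities of quiver Grassmannians*, arXiv:1706.00860.

[LW1] O. Lorscheid, T. Weist, *Quiver Grassmannians of extended Dynkin type D, Part 1: Schubert systems and decompositions into affine spaces*, Mem. Amer. Math. Soc. 261 (2019), no. 1258.

[LW2] O. Lorscheid, T. Weist, *Quiver Grassmannians of extended Dynkin type D, Part 2: Schubert decompositions and F-polynomials*, arXiv:1507.00395.

[Re] M. Reineke, *Every projective variety is a quiver Grassmannian*, arXiv:1204.5730.

[R1] C. M. Ringel, *Quiver Grassmannians for wild acyclic quivers*, arXiv:1703.08782.

[R2] C. M. Ringel, *Distinguished bases of exceptional modules*, arXiv:1210.7457.
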